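\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Law}{Law}

\begin{document}
\title{Mixing criteria for stationary determinantal processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
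We determine which stationary determinantal processes on $\Z$ are $\psi$-mixing, answering a question of Fan, Liao and Qiu, and which are $\phi$-mixing. No assumption is made on the symbol $f$. We also show that the weak Bernoulli property forces $\sum_{k\ge1} k|\hat f(k)|^4<\infty$, and is equivalent to this condition when $\log (f(1-f))$ is integrable. The sufficient condition known before has the exponent $2$ in place of $4$.
\begin{flushleft}
\textbf{Keywords:} determinantal process, $\psi$-mixing, $\phi$-mixing, weak Bernoulli
\end{flushleft}
\end{abstract}

\section{Introduction}

\emph{Stationary determinantal processes} on $\Z$ are random binary sequences whose correlations are the minors of a Toeplitz matrix. They occur in uniform spanning trees, dimer models and random Young diagrams. Their ergodic theory was developed by Shirai and Takahashi \cite{ST} and by Lyons and Steif \cite{LS}, where further background can be found.

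All of these processes are isomorphic to Bernoulli shifts \cite{LS}. In particular, two fixed events become independent as one of them is shifted away. The classical mixing conditions of probability theory ask for more, namely that the whole past be nearly independent of the whole remote future. For Gaussian sequences such conditions are characterized in terms of the spectral density \cite{IR}. For determinantal processes the only characterization we know of concerns $\psi$-mixing, and it requires a symbol bounded away from $0$ and $1$ \cite{FLQ}.

Corwin and Sun \cite{CS} proved that the Airy line ensemble is mixing by viewing a joint generating function as the determinant of a $2\times2$ block operator, whose off-diagonal blocks decay in trace norm. Here we make this splitting uniform over all configurations of two half-lines, and we find for each of three mixing conditions how small the off-diagonal block has to be.

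\subsection{Determinantal processes and the mixing conditions}

We write $\T=\R/\Z$ and $\zeta=e^{2\pi ix}$ for $x\in\T$.

\begin{definition}
A \emph{symbol} is a measurable function $f:\T\to[0,1]$ which is neither a.e.\ $0$ nor a.e.\ $1$. Let $K=K^f$ be the matrix $K_{ij}=\hat f(i-j)$, $i,j\in\Z$. We write $K_{AB}$ for its submatrices, and $K_A=K_{AA}$. The measure $\P^f$ is the law of $X\in\{0,1\}^\Z$ determined by
\[
\P^f[X_i=1\text{ for all }i\in V]=\det K_V\qquad\text{for all finite }V\subset\Z .
\]
\end{definition}

Under $\P^f$, the sequence $1-X$ has law $\P^{1-f}$. A nonzero trigonometric polynomial has finitely many zeros, so the eigenvalues of $K_V$ lie strictly between $0$ and $1$.

\begin{definition}\label{def:mixing}
Let $\TV$ denote total variation distance and $I(\cdot\,;\cdot)$ mutual information. For $n\ge1$, with suprema over finite sets $A\subset(-\infty,0]$, $B\subset[n,\infty)$ and over configurations $x,y$, put
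\begin{align*}
\psi(n)&=\sup\Big|\frac{\P^f[X_A=x,\,X_B=y]}{\P^f[X_A=x]\,\P^f[X_B=y]}-1\Big|,\\
\phi(n)&=\sup\TV\big(\Law(X_B\mid X_A=x),\Law(X_B)\big),\\
\beta(n)&=\sup\TV\big(\Law(X_A,X_B),\Law(X_A)\otimes\Law(X_B)\big),\qquad I(n)=\sup I(X_A;X_B).
\end{align*}
We call $\P^f$ \emph{$\psi$-mixing} if $\psi(n)\to0$, \emph{$\phi$-mixing} if $\phi(n)\to0$, and \emph{weak Bernoulli} (or absolutely regular) if $\beta(n)\to0$.
\end{definition}

These are the usual coefficients \cite{Bradley}. They satisfy $\beta\le\phi\le\psi$ and $\beta^2\le I$.

\subsection{Main results and motivation}

Let $H^{1/2}$ be the space of $u\in L^2(\T)$ with $\sum_k|k||\hat u(k)|^2<\infty$. Fan, Liao and Qiu \cite{FLQ} showed that $f\in H^{1/2}$ is necessary for $\psi$-mixing. They also showed that it is sufficient when $f$ is bounded away from $0$ and $1$, which is implicit in \cite{ST}. The general case is left open in \cite[Section 1.2]{FLQ}. Our first theorem settles it.

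Let $\mathcal S$ be the class of functions $|P(\zeta)|^2e^{u}$, where $u\in H^{1/2}$ is real and $P$ is a nonzero polynomial whose zeros, if any, lie on the unit circle.

\begin{theorem}\label{thm:psi}
For every symbol $f$, the measure $\P^f$ is $\psi$-mixing if and only if both $f$ and $1-f$ belong to $\mathcal S$.
\end{theorem}

For a symbol $g$ and $j\ge1$, let $d_j(g)$ be the squared norm of the projection of $\zeta^j$ onto the closed span of $\{\zeta^k:k\le0\}$ in $L^2(g\,dx)$. In matrix terms,
\begin{equation}\label{eq:dj}
K^g_{jA}(K^g_A)^{-1}K^g_{Aj}\uparrow d_j(g)\qquad\text{as the finite set }A\text{ increases to }(-\infty,0].
\end{equation}
Classical prediction theory \cite{IR} evaluates these numbers. If $\log g\notin L^1$, then $d_j(g)=\int g$ for all $j$. Otherwise $g=|a|^2$ for an outer function $a=\sum_{k\ge0}a_k\zeta^k$, and $d_j(g)=\sum_{k\ge j}|a_k|^2$.

\begin{theorem}\label{thm:phi}
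For every symbol $f$, the measure $\P^f$ is $\phi$-mixing if and only if
\begin{equation}\label{eq:phicond}
\sum_{j\ge1}\big(d_j(f)+d_j(1-f)\big)^2<\infty .
\end{equation}
\end{theorem}

Condition \eqref{eq:phicond} resembles the square summability of variations in the theory of long-range spin chains \cite{JOP}. It implies the \emph{Szeg\H{o} condition}
\begin{equation}\label{eq:szego}
\int_\T\log\big(f(1-f)\big)>-\infty,
\end{equation}
which by \cite{LS} characterizes the strong $K$ property of $\P^f$.

We turn to the weak Bernoulli property. The known sufficient condition is $f\in H^{1/2}$; see \cite{ST} and the introduction of \cite{LS}. We are not aware of any earlier necessary condition. It turns out that $H^{1/2}$ is not the threshold.

\begin{theorem}\label{thm:beta}
Let $f$ be a symbol.
\begin{enumerate}
\item[(i)] If $\sum_{k\ge1}k|\hat f(k)|^4=\infty$, then $\beta(n)=1$ for all $n$.
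\item[(ii)] Under \eqref{eq:szego}, $\P^f$ is weak Bernoulli if and only if $\sum_{k\ge1}k|\hat f(k)|^4<\infty$. In that case, with $\Sigma_n=\sum_{k\ge n}(k-n+1)|\hat f(k)|^4$,
\[
\frac{\Sigma_n}{32+\Sigma_n}\le I(n)\le C_f\sum_{k\ge1}k\min(1,k/n)^3|\hat f(k)|^4 .
\]
\end{enumerate}
\end{theorem}

Unlike the first two theorems, Theorem \ref{thm:beta} does not cover every symbol: we do not determine all the weak Bernoulli symbols that violate \eqref{eq:szego}. Some hypothesis is needed in (ii), since the discrete sine process satisfies the summability condition and yet we have:

\begin{proposition}\label{prop:sine}
If the symbol $f$ is the indicator of an arc, then $\P^f$ is not weak Bernoulli.
\end{proposition}

Here are some examples. If $f$ is bounded away from $0$ and $1$, then by \eqref{eq:dj} both $d_j(f)$ and $d_j(1-f)$ are comparable to $\sum_{k\ge j}|\hat f(k)|^2$. For $\gamma>1/2$ and small $c>0$, this applies to
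\[
f=\tfrac12+c\,\mathrm{Re}\sum_{k\ge1}k^{-\gamma}e^{ik\log k}\zeta^k ,
\]
as the series converges uniformly \cite[Chapter V]{Zygmund}. This process is always weak Bernoulli. It is $\phi$-mixing exactly when $\gamma>3/4$, and $\psi$-mixing exactly when $\gamma>1$.

Under \eqref{eq:szego}, H\"older continuity of any order above $1/4$ gives the weak Bernoulli property, as one sees by summing over dyadic blocks. The order $1/4$ does not suffice, as $\frac12+c\sum_l2^{-l/4}\cos(2\pi2^lx)$ shows.

Finally, the edges of the uniform spanning tree of $\Z^2$ along an axis have the Lipschitz symbol $|\sin\pi x|/\sqrt{1+\sin^2\pi x}$, see \cite{LS}. Its outer function has $a_k=O(k^{-3/2})$, while its zero of order one excludes it from $\mathcal S$. This process is therefore $\phi$-mixing and not $\psi$-mixing.

\subsection{Reduction to a Green function estimate}

We write $|\cdot|_p$ for the $\ell^p$ norm of the entries of a vector or matrix, $\|\cdot\|_p$ for the Schatten norms, and $\|\cdot\|$ for the operator norm. Functions on a set are also regarded as diagonal matrices. Put $\sigma=2X-1$ and $R=2K-1$. The \emph{Green function} of a finite set $V$ is the random Hermitian matrix
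\[
G^V=(\sigma_V+R_V)^{-1}.
\]
It exists because $\|R_V\|<1$. Most of our work goes into the following estimate.

\begin{proposition}\label{prop:green}
Assume \eqref{eq:szego}. There is a constant $C$, depending only on $f$, such that for all finite $V\subset\Z$, all $u\in\C^V$ and all finitely supported $h:\Z\to\R$,
\begin{align}
\E|G^Vu|_4^4&\le C|u|_4^4,\label{eq:greena}\\
\sum_{i,j\in V}|h_i-h_j|^4\,\E|G^V_{ij}|^4&\le C\sum_{i,j\in\Z}|h_i-h_j|^4|\hat f(i-j)|^4.\label{eq:greenb}
\end{align}
\end{proposition}

The next lemma, valid for every symbol, explains the fourth powers.

\begin{lemma}\label{lem:info}
Let $A,B\subset\Z$ be finite and disjoint, and let $\Sigma=|K_{AB}|_4^4$. Then
\[
\frac{\Sigma}{32+\Sigma}\le I(X_A;X_B)\le16\sum_{i\in A,\,j\in B}\E|G^{A\cup B}_{ij}|^4 .
\]
If $\Sigma>0$, the law of $(X_A,X_B)$ is at total variation distance at least $1-64/\Sigma$ from the product of its marginals.
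\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:beta} from Proposition \ref{prop:green} and Lemma \ref{lem:info}]
As $A$ and $B$ exhaust the two half-lines, $|K_{AB}|_4^4$ increases to $\Sigma_n$. This gives (i) and the lower bound in (ii).

For the upper bound, suppose $A\subset[-\ell,0]$ and take $h_i=(1-\mathrm{dist}(i,[-\ell,0])/n)_+$. Then $h=1$ on $A$ and $h=0$ on $B$. For $k\ge1$ we have $|h_i-h_{i+k}|\le\min(1,k/n)$ and $\sum_i|h_i-h_{i+k}|\le2k$. The bound now follows from Lemma \ref{lem:info} and \eqref{eq:greenb}. If $\sum k|\hat f(k)|^4<\infty$, it tends to $0$ by dominated convergence, and hence so does $\beta(n)$.
\end{proof}

\subsection{Strategy and outline}

As in \cite{CS}, we compare a block determinant with the product of the determinants of its diagonal blocks. There the observation windows are fixed, and it is enough that the difference be small. Our windows are arbitrarily long and the determinants are exponentially small, so we study their ratio, as in \cite{ST,FLQ}. In the ratio, the off-diagonal block is multiplied by Green functions.

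Section \ref{sec:split} treats this ratio. For Theorem \ref{thm:psi} we use the trace norm, after normalizing the block separately on particles and on holes. The particle--particle and hole--hole parts are governed by a theorem on Gaussian sequences, and the corona theorem controls the mixed parts. For Theorem \ref{thm:phi} we pass to the Hilbert--Schmidt norm and average over the future. For Lemma \ref{lem:info} we split off one pair of sites at a time.

Section \ref{sec:green} proves Proposition \ref{prop:green}. We observe the process through independent noise, and remove the noise gradually. The Green function is then a martingale, and its $\ell^4$ norms obey a differential inequality with random coefficients. The Szeg\H{o} condition makes large coefficients very rare, and an interpolation argument bounds their contribution.

Several ingredients have precedents. Martingales of conditional kernels appear in \cite{BLPS,Lyons,BQS}. That noisy observation preserves the determinantal form is known, see \cite{CG}. The gradual removal of noise is a discrete form of Eldan's stochastic localization \cite{Eldan,EM,CE}.

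\section{Splitting of the cylinder probabilities}\label{sec:split}

\subsection{Express the likelihood ratio by a determinant}

In this subsection $V$ is any finite set and $R$ is any Hermitian matrix on $V$ with $\|R\|<1$. Let $P_R$ be the law of $\sigma=2X-1$, where $X$ is determinantal with kernel $K=(1+R)/2$. Expansion in principal minors gives
\begin{equation}\label{eq:gen}
\E\prod_{i\in V}(1+z_i\sigma_i)=\det(1+Rz),\qquad\text{and hence}\qquad P_R(\sigma)=2^{-|V|}\det(1+R\sigma).
\end{equation}
Note that $\det(1+R\sigma)=\det\sigma\det(\sigma+R)$. If $V$ is the disjoint union of $A$ and $B$, Schur's formula therefore yields
\begin{equation}\label{eq:ratio}
\Lambda:=\frac{P_R(\sigma)}{P_{R_A}(\sigma_A)P_{R_B}(\sigma_B)}=\det\big(1-G^BR_{BA}G^AR_{AB}\big).
\end{equation}

\begin{lemma}\label{lem:factor}
Let $V_\pm=\{i:\sigma_i=\pm1\}$ and $D_V=2K_{V_+}\oplus2(1-K)_{V_-}$. Then $G^V=D_V^{-1/2}J_VD_V^{-1/2}$ for a Hermitian matrix $J_V$ with $\|J_V\|\le1$.
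\end{lemma}

\begin{proof}
The Hermitian part of $1+R\sigma$ is $D_V$. So $1+R\sigma=D_V^{1/2}(1+iS)D_V^{1/2}$ with $S$ Hermitian. Now $G^V=\sigma(1+R\sigma)^{-1}$, and $\sigma$ commutes with $D_V$. The formula thus holds with the contraction $J_V=\sigma(1+iS)^{-1}$, which is Hermitian because $G^V$ is.
\end{proof}

For $\tau\in[-1,1]^V$ define
\[
L_\tau=(1+R\tau)^{-1},\qquad Q_\tau=L_\tau R,\qquad G_\tau=\tau L_\tau=\tau-\tau Q_\tau\tau .
\]
The matrices $Q_\tau$ and $G_\tau$ are Hermitian, and $G_\sigma=G^V$.

By a \emph{sitewise observation} of $\sigma$ we mean a finite-valued random vector $Y=(Y_i)_{i\in V}$ whose conditional law given $\sigma$ has the form $\prod_ip_i(y_i\mid\sigma_i)$. Its \emph{bias} is the random vector
\[
\tau_i=\frac{p_i(Y_i\mid+1)-p_i(Y_i\mid-1)}{p_i(Y_i\mid+1)+p_i(Y_i\mid-1)} .
\]

\begin{lemma}\label{lem:mart}
Let $\sigma$ have law $P_R$, and let $Y$ be a sitewise observation with bias $\tau$. Then $\E[F_\sigma\mid Y]=F_\tau$ for each of $F=L,Q,G$. In particular,
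\begin{equation}\label{eq:restrict}
\E[G^V\mid\sigma_O]=G^O\oplus0\qquad\text{for all }O\subset V.
\end{equation}
\end{lemma}

\begin{proof}
By Bayes' rule and \eqref{eq:gen}, the conditional law of $\sigma$ given $Y$ is
\begin{equation}\label{eq:bayes}
\frac{\det(1+R\sigma)}{\det(1+R\tau)}\prod_i\frac{1+\tau_i\sigma_i}2 .
\end{equation}
The function $z\mapsto\det(1+Rz)F_z$ is affine in each $z_i$. For $F=L$, and hence for $F=Q$, this follows from the cofactor formula, since $z_i$ occurs only in column $i$ of $1+Rz$. For $F=G$ it follows from $\det(1+Rz)(G_z)_{ij}=\partial\det(1+Rz)/\partial R_{ji}$. The average of such a function under a product measure with mean $\tau$ is its value at $\tau$. This proves the first claim. Observing $\sigma_O$ and nothing else has bias $\tau=\sigma\1_O$, for which $G_\tau=G^O\oplus0$.
\end{proof}

We will separate measures by a standard second moment argument.

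\begin{lemma}\label{lem:test}
Let $p,q$ be probability measures on a finite set. Suppose that a real function $S$ has variance at most $v$ under both, and that its two means differ by $\mu>0$. Then $\TV(p,q)\ge1-8v/\mu^2$, and the relative entropy of $p$ with respect to $q$ is at least $\mu^2/(4v+\mu^2)$.
\end{lemma}

\begin{proof}
Let $c$ be the midpoint of the two means. The first bound is Chebyshev's inequality for the event $\{S>c\}$. By Cauchy--Schwarz,
\[
\mu^2=\Big(\sum(S-c)(p-q)\Big)^2\le(4v+\mu^2)\sum(\sqrt p-\sqrt q)^2 ,
\]
and the last sum is at most the relative entropy.
\end{proof}

\subsection{Proof of Theorem \ref{thm:psi}}

For $g,g'\in\{f,1-f\}$ put
\[
\Theta_n(g,g')=\sup_{A,B}\big\|(K^g_A)^{-1/2}K_{AB}(K^{g'}_B)^{-1/2}\big\|_2^2,
\]
with $A,B$ as in Definition \ref{def:mixing}. Since $K^{1-f}_{AB}=-K_{AB}$, the number $\Theta_n(g,g)$ is the sum of the squared canonical correlations between $\{\zeta^k:k\le0\}$ and $\{\zeta^k:k\ge n\}$ in $L^2(g\,dx)$. The theorem of Ibragimov and Solev on absolutely regular Gaussian sequences (see \cite[Chapter IV]{IR} and \cite[Chapter 8]{Peller}) states that
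\begin{equation}\label{eq:IS}
\lim_{n\to\infty}\Theta_n(g,g)=0\quad\Longleftrightarrow\quad g\in\mathcal S .
\end{equation}

Let $T=D_A^{-1/2}R_{AB}D_B^{-1/2}$. By \eqref{eq:ratio} and Lemma \ref{lem:factor}, $\Lambda=\det(1-J_BT^*J_AT)$. If $\sigma\equiv1$ or $\sigma\equiv-1$, then $J_A$ and $J_B$ both equal that sign, and $\Lambda=\det(1-T^*T)$. Here $T$ is a contraction, because $K_{A\cup B}$ and $1-K_{A\cup B}$ are positive. Hence $\Lambda\le\exp(-\|T\|_2^2)$, and
\[
\psi(n)\ge1-e^{-\Theta_n(g,g)}\qquad\text{for }g=f,\ 1-f .
\]
With \eqref{eq:IS}, this proves necessity.

For a general $\sigma$, we use $|\det(1-S)-1|\le e^{\|S\|_1}-1$ and split $T$ into the four blocks indexed by $A_\pm\times B_\pm$. This gives
\[
\psi(n)\le\exp\Big(\sum_{g,g'\in\{f,1-f\}}\Theta_n(g,g')\Big)-1 .
\]
Assume $f,1-f\in\mathcal S$. By \eqref{eq:IS} and the symmetry between $f$ and $1-f$, it remains to show that $\Theta_n(f,1-f)\to0$.

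Let $a,b$ be outer functions with $|a|^2=f$ and $|b|^2=1-f$. We claim that $|a|+|b|$ is bounded below in the unit disc. The space BMO contains $H^{1/2}$ and every $\log|P|$, so it contains $\log f$ and $\log(1-f)$. Writing $\omega_z$ for harmonic measure from $z$, we therefore have \cite[Chapter VI]{Garnett}
\[
\int\Big|\log g-\int\log g\,d\omega_z\Big|\,d\omega_z\le C\qquad(|z|<1,\ g=f,\ 1-f).
\]
Given $z$, choose $g\in\{f,1-f\}$ with $\int g\,d\omega_z\ge1/2$. Then $\omega_z\{g\ge1/4\}\ge1/4$, and so $\int\log g\,d\omega_z\ge\log(1/4)-4C$. This integral is $\log|a(z)|^2$ or $\log|b(z)|^2$, which proves the claim. By Carleson's corona theorem \cite[Chapter VIII]{Garnett}, there are $v,w\in H^\infty$ with $va+wb=1$.

The matrix defining $\Theta_n(f,1-f)$ represents the form $(p,q)\mapsto\int\bar pqf$ in orthonormal bases, where
\[
p\in\mathrm{span}\{\zeta^i:i\in A\}\subset L^2(f\,dx),\qquad q\in\mathrm{span}\{\zeta^j:j\in B\}\subset L^2((1-f)\,dx).
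\]
Since $\bar pq$ has only positive frequencies, $\int\bar pq\,va=0$. Inserting $1=va+wb$, we obtain
\[
\int\bar pqf=\int\bar pq\,wb\,f-\int\bar pq\,va\,(1-f)=\int(w\bar pa)(qb)\,\bar a-\int(v\bar pa)(qb)\,\bar b .
\]
The maps $p\mapsto\bar pa$ and $q\mapsto qb$ are isometric, with values in $H^2$ and $\zeta^nH^2$. On $H^2\times\zeta^nH^2$, the form $(F_1,F_2)\mapsto\int F_1F_2\,\bar a$ has the matrix $(\bar a_{i+j})_{i\ge0,j\ge n}$. Its squared Hilbert--Schmidt norm is $\sum_{j\ge n}d_j(f)$, which is at most $\Theta_n(f,f)$ by \eqref{eq:dj} and $K_B\le1$. The same applies to $b$ and $1-f$. Therefore
\[
\Theta_n(f,1-f)^{1/2}\le\|w\|_\infty\Theta_n(f,f)^{1/2}+\|v\|_\infty\Theta_n(1-f,1-f)^{1/2},
\]
and the right side tends to $0$. \qed

\subsection{Proof of Theorem \ref{thm:phi}}

Given $X\equiv1$ on $A$, the process $X_B$ is determinantal with kernel $K_B-K_{BA}K_A^{-1}K_{AB}$. The conditioning thus lowers the mean of $X_j$ by $c_j=K_{jA}K_A^{-1}K_{Aj}$, and it lowers the mean of $\sum_{j\in B}c_jX_j$ by $|c|_2^2$. For any kernel $0\le K'\le1$ we have $\sum_{j\ne i}|K'_{ij}|^2\le K'_{ii}(1-K'_{ii})$, so the covariance matrix of its process has norm at most $1/2$. Lemma \ref{lem:test} gives $\phi(n)\ge1-4/|c|_2^2$. By \eqref{eq:dj}, $\phi(n)=1$ for all $n$ if $\sum_jd_j(f)^2=\infty$. The same holds for $1-f$, which proves necessity.

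Now assume \eqref{eq:phicond}. Then \eqref{eq:szego} holds, so we may use Proposition \ref{prop:green}. Fix $A$, $B$ and $\sigma_A$, and let $\E$ refer to the \emph{unconditioned} law of $\sigma_B$. Put
\[
J=J_A,\qquad U=R_{BA}D_A^{-1/2},\qquad T=U^*G^BU ,
\]
so that $\Lambda=\det(1-JT)$. By \eqref{eq:dj}, the $j$th row of $U$ satisfies
\begin{equation}\label{eq:rows}
|U_j|_2^2\le2\big(d_j(f)+d_j(1-f)\big).
\end{equation}

For any matrix $R'$ on $B$, the uniform average of $\det(1+R'\sigma_B)$ over $\sigma_B$ is $1$. Taking $R'=R_B-tUJU^*$ shows that $\E\det(1-tJT)=1$ for all $t$. The coefficient of $t^2$ gives
\[
\E(\tr JT)^2=\E\tr(JTJT)\le\E\|T\|_2^2,
\]
where $\tr JT$ is real. If $\|T\|_2\le1/2$, the eigenvalues $\lambda$ of $JT$ satisfy
\[
\Big|\sum\log(1-\lambda)+\tr JT\Big|\le\sum|\lambda|^2\le\|T\|_2^2 .
\]
It follows that in all cases $\min(1,|\Lambda-1|)\le2(|\tr JT|+\|T\|_2)$. Hence
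\begin{equation}\label{eq:tv}
\TV\big(\Law(\sigma_B\mid\sigma_A),\Law(\sigma_B)\big)=\E(1-\Lambda)_+\le4\big(\E\|T\|_2^2\big)^{1/2}.
\end{equation}

Reveal the sites of $B$ from left to right, and let $G^{(j)}=G^{B\cap(-\infty,j]}\oplus0$. By \eqref{eq:restrict}, this is a martingale running from $0$ to $G^B$. By block inversion, its increment at $j\in B$ is $G^{(j)}e_je_j^*G^{(j)}/G^{(j)}_{jj}$. By Cramer's rule and \eqref{eq:gen}, $1/|G^{(j)}_{jj}|$ is twice the conditional probability of $\sigma_j$ given the earlier sites, so it is at most $2$. Orthogonality of increments and Jensen's inequality give
\[
\E\|T\|_2^2\le4\sum_{j\in B}\E\big|(G^{(j)}U)_j\big|_2^4\le4\sum_{j\in B}\E\big|(G^BU)_j\big|_2^4\le4C\sum_{j\in B}|U_j|_2^4 .
\]
For the last step, apply \eqref{eq:greena} to $u=U\eta$ and average over a standard complex Gaussian vector $\eta$. Together with \eqref{eq:rows} and \eqref{eq:tv}, this yields
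\[
\phi(n)^2\le C'\sum_{j\ge n}\big(d_j(f)+d_j(1-f)\big)^2,
\]
which tends to $0$. \qed

\subsection{Proof of Lemma \ref{lem:info}}

We begin with the upper bound. By the chain rule,
\[
I(X_A;X_B)=\sum_{i\in A,\,j\in B}I(\sigma_i;\sigma_j\mid\sigma_O),\qquad O=O(i,j)=\{k\in A:k<i\}\cup\{k\in B:k<j\}.
\]
Fix $i,j$ and let $N=\{i,j\}$ and $R'=R_N-R_{NO}G^OR_{ON}$. By Schur's formula, the conditional law of $\sigma_N$ given $\sigma_O$ is
\[
\pi=\tfrac14\det(1+R'\sigma_N)=\pi_i\pi_j-\tfrac14\sigma_i\sigma_j|R'_{ij}|^2,
\]
where $\pi_i,\pi_j$ are its marginals. The $N\times N$ block of $G^{O\cup N}$ is $(\sigma_N+R')^{-1}$, so $|G^{O\cup N}_{ij}|=|R'_{ij}|/(4\pi)$. The relative entropy of $\pi$ with respect to $\pi_i\pi_j$ is at most
\[
\sum_{\sigma_N}\frac{(\pi-\pi_i\pi_j)^2}{\pi_i\pi_j}\le\frac{|R'_{ij}|^4}{16}\sum_{\sigma_N}\pi^{-3}=16\,\E\big[|G^{O\cup N}_{ij}|^4\,\big|\,\sigma_O\big].
\]
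By \eqref{eq:restrict} and Jensen's inequality, the expectation of this is at most $16\,\E|G^{A\cup B}_{ij}|^4$.

For the lower bounds we may assume $\Sigma>0$. Let $\bar X_i=X_i-K_{ii}$, $m_{ij}=|K_{ij}|^2\1_{i\in A,j\in B}$ and $S=\sum m_{ij}\bar X_i\bar X_j$. Then $\|m\|_2^2=\Sigma$ and $\E S=-\Sigma$. To bound the variance we use Wick's rule: for sites $i_1,\dots,i_l$, not necessarily distinct,
\[
\E\prod_aX_{i_a}=\det(F_{ab})_{a,b\le l},\qquad F_{ab}=\begin{cases}K_{i_ai_b},&a\le b,\\(K-1)_{i_ai_b},&a>b.\end{cases}
\]
Indeed, if $a<b$ are consecutive occurrences of one site, then row $a$ minus row $b$ is the $a$th unit vector, so the index $a$ can be deleted from both sides. Centering the variables removes the diagonal of $F$. Thus
\[
\E S^2=\sum_{\rho}\mathrm{sgn}(\rho)\sum_{i_1,\dots,i_4}m_{i_1i_2}m_{i_3i_4}\prod_{a=1}^4F_{a\rho(a)},
\]
where $\rho$ runs over the nine permutations of $\{1,2,3,4\}$ without fixed points.

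The permutation $(12)(34)$ contributes $(\E S)^2$. Four others exchange $\{1,2\}$ with $\{3,4\}$. For these the summand is bounded by
\[
\tfrac12m_{i_1i_2}^2|F_{1\rho(1)}F_{2\rho(2)}|^2+\tfrac12m_{i_3i_4}^2|F_{3\rho(3)}F_{4\rho(4)}|^2 ,
\]
whose sum is at most $\Sigma$, because the rows of $K$ and $K-1$ have norm at most $1$. The last four are cycles with one step inside each of $\{1,2\}$ and $\{3,4\}$. Each contributes $-\tr(m'K'm''K'')$, where $K',K''\in\{K,K-1\}$ and $\|m'\|_2,\|m''\|_2\le\|m\|_2$. This too is at most $\Sigma$ in modulus. Hence $\Var S\le8\Sigma$.

The product of the marginals is determinantal with kernel $K_A\oplus K_B$. Under it $S$ has mean $0$ and, by the same computation, variance at most $8\Sigma$. Lemma \ref{lem:test} completes the proof. \qed

\subsection{Proof of Proposition \ref{prop:sine}}

Here $K$ is a projection, $|\hat f(k)|\le1/|k|$, and $\sum_{k\ge1}k|\hat f(k)|^2=\infty$. For finitely supported $g:\Z\to\C$, the identity $K^2=K$ gives
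\[
\Var\sum_jg_jX_j=\|(1-K)gK\|_2^2=\tfrac12\sum_{j,k}|g_j-g_k|^2|K_{jk}|^2 .
\]
For $g_j=(1-|j|/\ell)_+$ this is bounded uniformly in $\ell$. Fix $n$, and let $S_-$ and $S_+$ be the sums of $g_j\bar X_j$ over $j\le0$ and over $j\ge n$. Then $\E(S_-+S_+)^2$ is bounded in $\ell$. So there is $t\in(0,1)$ with $|\E e^{it(S_-+S_+)}|\ge1/2$ for all $\ell$.

Let $u=\exp(itg\1_{(-\infty,0]})$. The expectation $\E\prod_ju_j^{X_j}$ is the Fredholm determinant of $KuK$ on the range of $K$. Therefore
\[
|\E e^{itS_-}|^2=\det\big(1-K\bar u(1-K)uK\big)\le\exp\Big(-\tfrac12\sum_{j,k}|u_j-u_k|^2|K_{jk}|^2\Big).
\]
As $\ell\to\infty$, the terms with $j\le0<k$ make the sum diverge, by Fatou's lemma. So the mean of $e^{it(S_-+S_+)}$ under the product of the marginals tends to $0$, and $\beta(n)\ge1/4$. \qed

\section{Fourth moments of the Green function}\label{sec:green}

\subsection{Interpolation by noise}

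Let $R$ be a Hermitian matrix on a finite set $V$ with $\|R\|<1$. Take a sample of $P_R$ and flip each sign independently with probability $(1-\theta)/2$, where $0\le\theta\le1$. By \eqref{eq:gen}, the result $Y$ has law $P_{\theta R}$. It is a sitewise observation with bias $\theta Y$.

We write $\E_\theta$ for expectation over $\sigma$ with law $P_{\theta R}$, and $\sigma^k$ for $\sigma$ with the $k$th sign flipped. Given a deterministic matrix $\Xi$, we consider the following functions of $(\theta,\sigma)$:
\[
L=L_{\theta\sigma},\qquad Q=Q_{\theta\sigma},\qquad Z=L\Xi L^*,\qquad r_k=\frac{P_{\theta R}(\sigma^k)}{P_{\theta R}(\sigma)},
\]
\[
W_i=\sum_k\Big(\frac{|Q_{ik}|^2}{r_k}+\frac{|Q_{ik}|^2}{r_i}+\frac{|Q_{ik}|^4}{r_i^3}\Big).
\]
The factorization $1+\theta R\sigma^k=(1+\theta R\sigma)(1-2\theta\sigma_kQe_ke_k^*)$ shows that
\begin{equation}\label{eq:flip}
r_k=1-2\theta\sigma_kQ_{kk},\qquad L(\sigma^k)=(1+c_kQe_ke_k^*)L,\quad\text{where }c_k=2\theta\sigma_k/r_k .
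\end{equation}
Since $r_k(\sigma^k)=1/r_k(\sigma)$, we have for $\theta<1$ the deterministic bounds
\begin{equation}\label{eq:crude}
\|L\|,\|Q\|\le\frac1{1-\theta},\qquad r_k,\ \frac1{r_k}\le\frac3{1-\theta},\qquad W_i\le\frac{C}{(1-\theta)^7}.
\end{equation}

In the next two lemmas $C$ is an absolute constant.

\begin{lemma}\label{lem:diff}
\begin{enumerate}
\item[(i)] If the diagonal of $Z$ vanishes identically, then for $0<\theta<1$,
\[
\frac d{d\theta}\E_\theta|Z|_4^4\le C\,\E_\theta\sum_{i,j}(W_i+W_j)|Z_{ij}|^4 .
\]
\item[(ii)] For every $\Xi$ we have $\E_{1/2}|Z|_8^8\le C|\Xi|_8^8$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:repeat}
Take a sample of $P_R$, and let $\xi^1,\dots,\xi^m$ be copies of it in which all signs are flipped independently with probability $1/4$. Let $\tau$ be the bias of the observation $(\xi^1,\dots,\xi^m)$. Then $\|L_\tau\|\le3^m$, and $\E|L_\tau\Xi L_\tau^*|_8^8\le C^m|\Xi|_8^8$ for every $\Xi$.
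\end{lemma}

We apply these lemmas to a periodic version of $\P^f$. Let $f_M$ be the Fej\'er mean of $f$, with $\hat f_M(k)=(1-|k|/M)_+\hat f(k)$. On $\Z/2M\Z$ take the circulant kernel whose $(i,j)$ entry is $\hat f_M(k)$, where $k\equiv i-j$ and $|k|\le M$. Its eigenvalues are the numbers $f_M(l/2M)\in(0,1)$. On any $M$ consecutive sites its process agrees in law with $\P^{f_M}$.

In the \emph{periodic setting}, $R$ is twice this kernel minus $1$, extended by a zero row and column to
\[
V=(\Z/2M\Z)\cup\{o\}.
\]
The extra site $o$ lets us treat a vector $u$ on $\Z/2M\Z$ as a matrix, since $L_\tau(ue_o^*)L_\tau^*=(L_\tau u)e_o^*$. Note that $W_o=0$.

\begin{lemma}\label{lem:moments}
Assume \eqref{eq:szego}. In the periodic setting, $\E_\theta W_i^q\le C_q$ for every $q\ge1$, where $C_q$ depends on $f$ and $q$ but not on $M$, $i$ or $\theta\in[0,1]$.
\end{lemma}

The three lemmas are proved in Sections \ref{sec:diff}--\ref{sec:moments}. We first deduce the proposition from them.

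\subsection{Proof of Proposition \ref{prop:green}}

We work in the periodic setting, with constants that do not depend on $M$ or $\theta$. Call $\Xi$ \emph{admissible} if it is of the form $ue_o^*$, $e_ou^*$ or $[h,R]=hR-Rh$, with $u$ a vector on $\Z/2M\Z$ and $h$ real and diagonal. Multiplying by $1+R\tau$ on the left and by $1+\tau R$ on the right, one checks that
\begin{equation}\label{eq:comm}
[h,Q_\tau]=L_\tau[h,R]L_\tau^* .
\end{equation}
So for admissible $\Xi$, the matrix $L_\tau\Xi L_\tau^*$ has zero diagonal and is a real-linear function of $L_\tau$. We will show that
\begin{equation}\label{eq:goal}
\E_1|Z|_4^4\le C|\Xi|_4^4\qquad\text{for admissible }\Xi .
\end{equation}

Fix $\theta\in(0,1)$. Put $\delta=1-\theta$ and $\mathcal B_i=\{W_i>\delta^{-1/2}\}$. The main step is the bound
\begin{equation}\label{eq:bad}
\E_\theta\sum_{i,j}W_i\1_{\mathcal B_i}|Z_{ij}|^4\le C|\Xi|_4^4\qquad\text{for admissible }\Xi .
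\end{equation}

Let $m$ be the least odd integer with $2e^{-m/8}\le\delta$, and take $\xi^1,\dots,\xi^m$ and $\tau$ as in Lemma \ref{lem:repeat}. By Hoeffding's inequality, the majority of $\xi^1_i,\dots,\xi^m_i$ has the wrong sign with probability at most $\delta/2$. Flip these majorities independently, with the probability that makes the total error exactly $\delta/2$. This produces an observation $Y$ with law $P_{\theta R}$, at which we evaluate $L$, $Z$ and $\mathcal B_i$. The observation $(\xi^1,\dots,\xi^m,Y)$ still has bias $\tau$. Lemma \ref{lem:mart} and the tower property give $L=\E[L_\tau\mid Y]$. For admissible $\Xi$ it follows that $Z=\E[L_\tau\Xi L_\tau^*\mid Y]$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\E_\theta\sum_{i,j}\1_{\mathcal B_i}|Z_{ij}|^4\le\E|\mathcal T\Xi|_4^4,\qquad\text{where }\mathcal T\Xi=\1_{\mathcal B}L_\tau\Xi L_\tau^*
\end{equation}
and $\1_{\mathcal B}=\diag(\1_{\mathcal B_i})$.

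The linear map $\mathcal T$ is defined on all matrices $\Xi$, so we can interpolate. By Lemma \ref{lem:repeat}, $\E|\mathcal T\Xi|_8^8\le C^m|\Xi|_8^8$ and
\[
\E|\mathcal T\Xi|_2^2\le9^m\tr(\Xi^*\Gamma\Xi),\qquad\Gamma=\E[L_\tau^*\1_{\mathcal B}L_\tau].
\]
The matrix $\Gamma$ vanishes on $e_o$ and is circulant on $\Z/2M\Z$. Its eigenvalue at a character $\chi$ is
\[
\frac1{2M}\E\sum_i\1_{\mathcal B_i}|(L_\tau\chi)_i|^2\le\P[\mathcal B_0]^{3/4}\Big(\frac1{2M}\E|L_\tau\chi|_8^8\Big)^{1/4}\le C^m\P[\mathcal B_0]^{3/4},
\]
by H\"older's inequality and Lemma \ref{lem:repeat} with $\Xi=\chi e_o^*$. Since $\frac14=\frac13\cdot\frac12+\frac23\cdot\frac18$, the Riesz--Thorin theorem gives
\[
\E|\mathcal T\Xi|_4^4\le C^m\,\P[\mathcal B_0]^{1/2}|\Xi|_4^4 .
\]
By the choice of $m$ and by \eqref{eq:crude}, both $C^m$ and $W_i$ are bounded by a constant times a fixed power of $1/\delta$. By Lemma \ref{lem:moments}, $\P[\mathcal B_0]\le C_q\delta^{q/2}$ for every $q$. Taking $q$ large and using \eqref{eq:jensen}, we obtain \eqref{eq:bad}.

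Now apply \eqref{eq:bad} to $\Xi$ and to $\Xi^*$. By Lemma \ref{lem:diff}(i), $F(\theta)=\E_\theta|Z|_4^4$ satisfies
\[
F'(\theta)\le C(1-\theta)^{-1/2}F(\theta)+C|\Xi|_4^4,\qquad F(0)=|\Xi|_4^4 .
\]
The function $F$ is continuous on $[0,1]$, and $(1-\theta)^{-1/2}$ is integrable. Gr\"onwall's inequality proves \eqref{eq:goal}.

At $\theta=1$ we have $G_\sigma=\sigma L$, and $|(G_\sigma)_{ij}|=|Q_{ij}|$ for $i\ne j$. So \eqref{eq:goal} and \eqref{eq:comm} say that
\[
\E_1|G_\sigma u|_4^4\le C|u|_4^4,\qquad\sum_{i,j}|h_i-h_j|^4\,\E_1|(G_\sigma)_{ij}|^4\le C\,|[h,R]|_4^4 .
\]
Take a finite set $O\subset\Z$, a vector $u\in\C^O$ and a finitely supported $h:\Z\to\R$. For large $M$, both $O$ and the support of $h$ lie in $(-M/4,M/4)$, and we regard them as subsets of $\Z/2M\Z$. Since $|\hat f_M|\le|\hat f|$,
\[
|[h,R]|_4^4\le16\sum_{i,j\in\Z}|h_i-h_j|^4|\hat f(i-j)|^4 .
\]
By \eqref{eq:restrict} and Jensen's inequality, both bounds persist when $G_\sigma$ is replaced by the Green function of $O$ for the symbol $f_M$. As $M\to\infty$, the finite matrix $K^{f_M}_O$ tends to $K^f_O$, and the expectations converge. This proves \eqref{eq:greena} and \eqref{eq:greenb}. \qed

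\subsection{Proof of Lemma \ref{lem:diff}}\label{sec:diff}

By \eqref{eq:gen}, $P_{\theta R}(\sigma)$ is affine in each $\theta\sigma_k$. Hence
\[
\theta\partial_\theta P_{\theta R}(\sigma)=\tfrac12\sum_k\big(P_{\theta R}(\sigma)-P_{\theta R}(\sigma^k)\big).
\]
For any $F(\theta,\sigma)$ smooth in $\theta$, it follows that
\begin{equation}\label{eq:generator}
\theta\frac d{d\theta}\E_\theta F=\E_\theta\mathcal AF,\qquad\mathcal AF=\theta\partial_\theta F+\tfrac12\sum_kr_k\big(F(\sigma^k)-F(\sigma)\big).
\end{equation}
By \eqref{eq:flip}, $\mathcal AL=-\theta Q\sigma L+\theta Q\sigma L=0$. The product rule then leaves
\[
\mathcal AZ=\tfrac12\sum_kr_k\big(L(\sigma^k)-L\big)\Xi\big(L(\sigma^k)-L\big)^*=2\theta^2\,Q\diag(Z_{kk}/r_k)\,Q .
\]
Again by \eqref{eq:flip}, the entries of $\Delta^k=Z(\sigma^k)-Z(\sigma)$ are
\begin{equation}\label{eq:jump}
\Delta^k_{ij}=c_kQ_{ik}Z_{kj}+c_kZ_{ik}Q_{kj}+c_k^2Q_{ik}Z_{kk}Q_{kj}.
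\end{equation}
For $p\in\{4,8\}$, expanding $|Z_{ij}+\Delta^k_{ij}|^p$ to first order gives
\begin{equation}\label{eq:taylor}
\mathcal A|Z|_p^p\le p|Z|_p^{p-1}|\mathcal AZ|_p+C\sum_{i,j,k}r_k\Big(|Z_{ij}|^{p-2}|\Delta^k_{ij}|^2+|\Delta^k_{ij}|^p\Big).
\end{equation}
At the cost of a constant, the three terms of \eqref{eq:jump} may be inserted separately.

In case (i), take $p=4$. Both $\mathcal AZ$ and the third term of \eqref{eq:jump} vanish. The first term contributes at most
\[
C\theta^2\sum_{i,j,k}\Big(\frac{|Q_{ik}|^2}{r_k}\big(|Z_{ij}|^4+|Z_{kj}|^4\big)+\frac{|Q_{ik}|^4}{r_k^3}|Z_{kj}|^4\Big)=C\theta^2\sum_{i,j}W_i|Z_{ij}|^4 .
\]
The second term gives the same with $W_j$ in place of $W_i$. Now (i) follows from \eqref{eq:generator}.

In case (ii), take $p=8$ and $\theta\le1/2$. By \eqref{eq:crude}, $\|Q\|\le2$, $r_k\le3$ and $|c_k|\le6\theta$. By Young's inequality, the sum in \eqref{eq:taylor} is at most $C\theta^2$ times
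\[
\sum_{i,j,k}\Big(|Q_{ik}|^2\big(|Z_{ij}|^8+|Z_{kj}|^8\big)+|Q_{kj}|^2\big(|Z_{ij}|^8+|Z_{ik}|^8\big)+|Q_{ik}Q_{kj}|^2\big(|Z_{ij}|^8+|Z_{kk}|^8\big)\Big).
\]
This is at most $C|Z|_8^8$, since the rows and columns of $Q$ have norm at most $2$. Also $|\mathcal AZ|_8\le\|\mathcal AZ\|_8\le C\theta^2|Z|_8$, because the entrywise norm is dominated by the Schatten norm for exponents at least $2$. Thus $\frac d{d\theta}\E_\theta|Z|_8^8\le C\,\E_\theta|Z|_8^8$ on $(0,1/2]$. As $Z=\Xi$ at $\theta=0$, this proves (ii). \qed

\subsection{Proof of Lemma \ref{lem:repeat}}

For $\tau\in(-1,1)^V$ and $z\in[-1,1]^V$, put
\[
s=(1-\tau^2)^{1/2},\qquad R^\tau=\tau+sQ_\tau s,\qquad\tau'=\frac{\tau+z}{1+\tau z}\in[-1,1]^V .
\]
Then
\begin{equation}\label{eq:mobius}
(1+R\tau')(1+\tau z)=(1+R\tau)\,s^{-1}(1+R^\tau z)\,s,
\end{equation}
since both sides equal $1+\tau z+R\tau+Rz$. Taking $z$ constant shows that $1+tR^\tau$ is invertible for all $t\in[-1,1]$. As $R^\tau$ is Hermitian, $\|R^\tau\|<1$.

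Let $\tau$ be the bias of $(\xi^1,\dots,\xi^l)$. We have $(1+\tau_i\sigma_i)(1+z_i\sigma_i)=(1+\tau_iz_i)(1+\tau_i'\sigma_i)$. So by \eqref{eq:gen}, \eqref{eq:bayes} and \eqref{eq:mobius}, the conditional generating function of the sample is
\[
\frac{\det(1+\tau z)\det(1+R\tau')}{\det(1+R\tau)}=\det(1+R^\tau z).
\]
Its conditional law is thus $P_{R^\tau}$, and that of $\xi^{l+1}$ is $P_{R^\tau/2}$.

The bias after $l+1$ observations is $\tau'$ with $z=\xi^{l+1}/2$. The corresponding value of $s$ is $s'=\frac{\sqrt3}2s(1+\tau z)^{-1}$. Inverting \eqref{eq:mobius} gives
\[
s'L_{\tau'}=\tfrac{\sqrt3}2\big(1+\tfrac12R^\tau\xi^{l+1}\big)^{-1}sL_\tau .
\]
We apply Lemma \ref{lem:diff}(ii) conditionally, with $R^\tau$ in place of $R$ and $sL_\tau\Xi L_\tau^*s$ in place of $\Xi$. It shows that each observation multiplies $\E|sL_\tau\Xi L_\tau^*s|_8^8$ by at most $C$. For $l=0$ this quantity is $|\Xi|_8^8$.

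After $m$ observations, $(1+\tau_i)/(1-\tau_i)\in[3^{-m},3^m]$, so $1-|\tau_i|\ge3^{-m}$. Hence $\|L_\tau\|\le3^m$ and $s_i\ge3^{-m/2}$. Removing the two factors $s$ costs at most $3^{8m}$, and the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:moments}}\label{sec:moments}

The site $o$ plays no role here, and we drop it. The kernel of $P_{\theta R}$ is the circulant matrix $\mathsf K$ with eigenvalues $g(l/2M)$, where $g=\theta f_M+(1-\theta)/2$. Let $f_*=\min(f,1-f)$. By \eqref{eq:szego}, $\gamma=\exp\int\log f_*$ is positive. Both $g$ and $1-g$ dominate the Fej\'er mean of $f_*$.

For $0<t\le\gamma/4$, let $\nu(t)$ be the number of eigenvalues of the random submatrix $\mathsf K_{V_+}$ that are at most $t^2$. We claim that
\begin{equation}\label{eq:dos}
\E_\theta\,\nu(t)\le C_qMt^q\qquad\text{for every }q .
\end{equation}

Let $\Pi$ be the spectral projection of $\mathsf K$ on $[0,t)$, and write its rank as $2M\eps$. The function $x\mapsto\log_+(\sqrt t/x)$ is convex and decreasing. The average of a Fej\'er mean over the points $l/2M$ equals its integral. So the inequalities of Markov and Jensen give
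\begin{equation}\label{eq:eps}
\eps\le\frac2{\log(1/t)}\int_\T\log_+\frac{\sqrt t}{f_*}=o\Big(\frac1{\log(1/t)}\Big)\qquad\text{as }t\to0,
\end{equation}
uniformly in $M$ and $\theta$. If $\eps=0$ then $\nu(t)=0$, so we assume $\eps>0$.

Let $v$ be a unit vector supported on $V_+$ with $v^*\mathsf Kv\le t^2$. Then $|v-\Pi v|_2^2\le t$. Hence $|\Pi v|_2^2\ge1-t$ and $|\1_{V_-}\Pi v|_2^2\le t$. By the min--max principle, the operator $\Pi\1_{V_-}\Pi$ on the range of $\Pi$ has at least $\nu(t)$ eigenvalues not exceeding $t/(1-t)\le\gamma/2$.

The vectors $u_i=\Pi e_i$ satisfy $|u_i|_2^2=\eps$ and $\sum_iu_iu_i^*=\Pi$. Cut $\Z/2M\Z$ into two arcs of $M$ sites, and let $S_1,S_2$ be the sums of $(\1_{i\in V_-}-\gamma)u_iu_i^*$ over these arcs. Then $S_1+S_2$ has at least $\nu(t)$ eigenvalues not exceeding $-\gamma/2$. With traces taken on the range of $\Pi$, convexity of $\tr\exp$ gives, for $\lambda>0$,
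\[
\nu(t)\le e^{-\lambda\gamma/2}\tr e^{-\lambda(S_1+S_2)}\le\tfrac12e^{-\lambda\gamma/2}\big(\tr e^{-2\lambda S_1}+\tr e^{-2\lambda S_2}\big).
\]

We use two known results. Lyons and Steif \cite[Section 5]{LS} proved that, for any symbol $g'$, the measure $\P^{g'}$ stochastically dominates the product measure of density $\exp\int\log g'$. Tropp \cite[Lemma 3.4]{Tropp} proved that independent random Hermitian matrices $N_i$ satisfy
\[
\E\tr\exp\sum_iN_i\le\tr\exp\sum_i\log\E e^{N_i}.
\]
On each arc the indicators $\1_{i\in V_-}$ are distributed as under $\P^{1-g}$, and $\exp\int\log(1-g)\ge\gamma$ by Jensen's inequality. Each $\tr e^{-2\lambda S_a}$ is a decreasing function of these indicators. For an upper bound we may therefore replace them by independent Bernoulli variables $\eta_i$ of mean $\gamma$. Hoeffding's lemma gives
\[
\log\E\exp\big(-2\lambda(\eta_i-\gamma)u_iu_i^*\big)\le\tfrac12\lambda^2\eps\,u_iu_i^* .
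\]
Hence $\E_\theta\tr e^{-2\lambda S_a}\le2Me^{\lambda^2\eps/2}$. With $\lambda=\gamma/(2\eps)$ we get $\E_\theta\,\nu(t)\le2Me^{-\gamma^2/(8\eps)}$, and \eqref{eq:dos} follows from \eqref{eq:eps}.

Integrating \eqref{eq:dos} gives $\E_\theta\tr(\mathsf K_{V_+})^{-q}\le C_qM$ for all $q$. Exchanging particles and holes gives the same bound for $(1-\mathsf K)_{V_-}$. We apply Lemma \ref{lem:factor} to $(\sigma+\theta R)^{-1}=\sigma L$ and use H\"older's inequality for Schatten norms, to find
\[
\E_\theta\|Q\|_q^q\le\E_\theta\|L\|_q^q\le C_qM .
\]

It remains to pass to $W_i$. A positive matrix $S$ satisfies $\sum_iS_{ii}^q\le\tr S^q$. By translation invariance, all moments of $\rho_i=(Q^2)_{ii}$ are therefore bounded uniformly. So are those of $r_i\le1+2\sqrt{\rho_i}$. The substitution $\sigma\mapsto\sigma^i$ gives $\E_\theta r_i^{-q}=\E_\theta r_i^{q+1}$, so the moments of $1/r_i$ are bounded too. Finally,
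\[
W_i\le(Qr^{-1}Q)_{ii}+\rho_i/r_i+\rho_i^2/r_i^3,
\]
and
\[
\sum_i(Qr^{-1}Q)_{ii}^q\le\|Q\|_{3q}^{2q}\|r^{-1}\|_{3q}^q\le\|Q\|_{3q}^{3q}+\sum_kr_k^{-3q}.
\]
The right side has expectation at most $C_qM$. One more use of translation invariance completes the proof. \qed

\end{document}
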